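\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.4cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ra{\rightarrow}
\def\yb{\bar y}
\def\D{{\cal D}}

\begin{document}

\title{PHOTOPRODUCTION OF THE ISOLATED PHOTON BEYOND NLO:\\
AN ALL-ORDER BJORKEN--PASCHOS RELATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Deep Inelastic Compton process with an isolated photon is related to deep
inelastic $ep$ scattering, to all orders in $\alpha_s$ and at the leading power
near the Born configuration. The two factors entering this relation are obtained
through two loops, without the small-cone approximation. This adds to the
existing NLO predictions the N$^3$LL resummation, all leading-power NNLO terms,
and the singular part of the $\alpha_s$ correction to the box contribution.
\end{abstract}

\section{Introduction}

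The subject of this paper is the Deep Inelastic Compton (DIC) process
$\gamma p\ra\gamma X$, with a final photon which has a large transverse momentum
$p_T$ and is isolated from hadrons. Krawczyk and Zembrzuski \cite{kz} calculated
it for HERA in NLO. They added the box $\gamma g\ra\gamma g$ in the lowest order
and treated the isolation cone as small. The most complete calculation known to
us is that of Fontannaz, Guillet and Heinrich \cite{fgh}. It has the NLO
corrections to the direct and resolved subprocesses, an exact cone, and again
the lowest order box. We know of no $\alpha_s^2$ correction to the Born term of
this process, and of no soft-gluon resummation for it.

Here we go beyond NLO for the terms which are singular near the Born
configuration. In the Parton Model the DIC cross section is proportional to that
of deep inelastic scattering (DIS), as found by Bjorken and Paschos \cite{bp}.
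We show that the singular terms obey such a relation to all orders,
Eqs.~(\ref{main1}) and (\ref{main2}). It involves a hard factor $\rho$ and an
isolation factor $\Delta$, and we derive both through order $\alpha_s^2$.
Combined with the known DIS results they give:
\begin{itemize}
\item the N$^3$LL cross section and all leading-power NNLO terms for an
isolated photon with one jet, at any Bjorken $x$;
\item the same for the isolated photon alone, near the partonic threshold,
together with all plus distributions of N$^3$LO;
\item the soft and virtual $\alpha_s$ correction to the box term.
\end{itemize}
This is not a full NNLO calculation, since the power-suppressed terms remain at
NLO. The results are analytic, and no comparison with data is made.

\section{Deep inelastic Compton process beyond NLO}

\subsection{Higher orders for processes involving photons}

Two ways of counting orders are in use. The parton densities in the photon and
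the fragmentation functions are of order $\alpha_{em}$ in Ref.~\cite{kz}, and of
order $\alpha_{em}/\alpha_s$ in Refs.~\cite{fgh,gor}. We will work in a region
where this difference does not matter. By NNLO we mean the order
$\alpha_{em}^2\alpha_s^2$.

For $\gamma(k)\,p(P)\ra\gamma(k')X$ we neglect masses and use the DIS variables
\be
q=k-k',\quad Q^2=-q^2,\quad x=\frac{Q^2}{2P\cdot q},\quad
y=\frac{P\cdot q}{P\cdot k},\quad \yb=1-y,\quad r=\frac{\yb}{y}.
\ee
With positive rapidity along the proton, $\yb=p_Te^{-\eta_\gamma}/(2k^0)$ and
$p_T^2=\yb Q^2$. The vectors
\be
p_B=xP,\qquad p_J=q+xP
\ee
are light-like, and $2p_B\cdot p_J=Q^2$. They are the momenta of the incoming
and outgoing parton in a $2\ra2$ subprocess with $s=Q^2/y$, $t=-Q^2$,
$u=-rQ^2$. The momentum of each final hadron or parton is written as
\be
\ell=\alpha\,p_B+\beta\,p_J+\ell_\perp,\qquad
\alpha=\frac{2p_J\cdot\ell}{Q^2},\quad\beta=\frac{2p_B\cdot\ell}{Q^2},\quad
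|\ell_\perp|^2=\alpha\beta Q^2 .
\label{sud}
\ee

We consider two types of final state.
\begin{itemize}
\item ``$\gamma$+jet''. One measures
\be
\tau=\sum_h\min(\alpha_h,\beta_h),
\ee
the analogue of the DIS thrust \cite{ads,kls}. A small $\tau$ selects events
with one narrow jet besides the proton remnant. The photon energy $k^0$ has to
be tagged or reconstructed.
\item ``$\gamma$''. Only the photon is measured, and
\be
\frac{d\sigma}{dx\,dQ^2}=\sum_{i=q,\bar q,g}\int_x^1\frac{dz}{z}\,
f_i(x/z)\,\hat\sigma_i(z),
\ee
where $\hat\sigma_i$ includes the resolved photon terms. The initial parton has
momentum $p_B/z$, so the final partons have total momentum $p_J+(1/z-1)p_B$.
Hence
\be
\omega\equiv\frac{1-z}{z}=\sum_h\alpha_h .
\ee
\end{itemize}
The letter $V$ will stand for $\tau$ or $\omega$. The photon is called isolated
if
\be
\sum_{h\,\in\,{\rm cone}}E_{T,h}<\epsilon\,p_T,\qquad
{\rm cone:}\ \ \xi^2+\phi^2\le R^2,\qquad R<\pi,
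\label{iso}
\ee
where $\xi=\eta-\eta_\gamma$, and $\phi$ is the azimuth measured from the photon.

We use Laplace transforms with the weight $e^{-\nu V}$, denoted by a tilde. The
{\it leading power} consists of the terms which do not vanish for $\nu\ra\infty$
at fixed $y$, $R$ and $\nu\epsilon$ (and fixed $x$ in the case of $\tau$). In
the $V$ distribution these are $\delta(V)$, $[\ln^nV/V]_+$, and the terms of the
same size which depend on $V/\epsilon$. A fixed $\epsilon$ corresponds to
$\nu\epsilon\ra\infty$.

A resolved initial photon leaves a remnant with momentum $(1-x_\gamma)k$. A
photon from fragmentation comes with hadrons of momentum $(1/z_\gamma-1)k'$.
Since $(\alpha,\beta)=(r,1/y)$ for $k$ and $(1/y,r)$ for $k'$, we have
\be
1-x_\gamma\le V/r,\qquad 1/z_\gamma-1\le V/r .
\label{res}
\ee
The photon densities and the fragmentation functions are integrable at the
endpoint, where in perturbation theory they grow only logarithmically. So the
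resolved terms are power suppressed, and the two ways of counting give the same
leading-power cross section.

\subsection{Subprocesses at the leading power}

Our all-order input is the soft-collinear factorization of amplitudes
\cite{ster,scet}, which also underlies the DIS resummations. It concerns
amplitudes in which every particle is either collinear to one of several fixed
directions, within an angle $\lambda$, or soft, with momentum of order
$\lambda^2Q$. At the leading power in $\lambda$ such an amplitude is a sum of
products of
\begin{itemize}
\item a Wilson coefficient, which depends only on the large momenta,
\item one collinear matrix element, of a single field, for each direction,
\item a matrix element of soft Wilson lines.
\end{itemize}
Every additional collinear field, every soft quark coupled to a collinear sector
and every non-eikonal soft gluon coupling costs a power of $\lambda$.

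Let $V\sim\lambda^2$. By (\ref{sud}), each final hadron is then soft or
collinear to $p_B$ or $p_J$. The only external particle in the sector along $k$
is the photon. The fields of this sector must therefore form a colour singlet
with zero quark number. A single quark or gluon field does not, and two parton
fields are power suppressed. Thus the photon enters the hard vertex itself. The
same holds for $k'$. There are two coloured directions, one incoming and one
outgoing, exactly as in DIS.

The two coloured fields must form a colour singlet. The massless hard vertex
conserves flavour and chirality. In the helicity basis \cite{mstw} this leaves
only the operators
\be
O_{q,h}=\bar\Psi^q_{J,h}\Psi^q_{B,h}\quad(\mbox{and likewise for }\bar q),
\qquad O_{g,hh'}={\cal B}^a_{J,h'}{\cal B}^a_{B,h},
\label{ops}
\ee
where $\Psi$ and ${\cal B}$ are collinear quark and gluon fields with their
Wilson lines. The first operator describes $\gamma q\ra\gamma q$ and the second
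one the box. For given photon helicities, and for every state $X$ in this region,
\be
A(\gamma p\ra\gamma X)=\sum_n C_n(s,t)\,\langle X|O_n|P\rangle .
\label{amp}
\ee
The electromagnetic current of DIS reduces to the same operators $O_{q,h}$. The
scalar current $G^a_{\mu\nu}G^{a\mu\nu}$ plays this role for gluons.

\subsection{Cross section for the DIC process to all orders}

The cone contains neither $p_B$ (at $\xi=\infty$) nor $p_J$ (at $\phi=\pi$).
Hence the condition (\ref{iso}) acts on the soft particles only. The variable
$V$ is a sum over particles, so $e^{-\nu V}$ is a product over the sectors. We
square (\ref{amp}), sum over $X$, and look at the three factors in turn.

The jet factor is a vacuum matrix element, summed over all states of a given
total momentum. It is diagonal in the parton type and flavour. Rotations about
the jet momentum make it diagonal in helicity, and parity makes it independent
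of helicity.

The transverse momentum of the beam sector enters $\tau$ only through its square
\cite{kls}, and it does not enter (\ref{iso}). The integration over its azimuth
removes the helicity-flip terms, including the linearly polarized gluons. For an
unpolarized proton the two diagonal terms are equal.

The soft factor depends on the parton only through its colour representation.

It follows that different operators do not interfere. For each parton $i$ the
sum $\sum_{\rm hel}|C_n|^2$ multiplies a single product
$\tilde J_i\tilde B_i\tilde S_i^{isol}$ of jet, beam and soft functions. The
same steps for one-photon exchange DIS give the known formula \cite{kls,ee}
\be
\frac{d\tilde\sigma^{DIS}}{dx\,dQ^2}=\frac{2\pi\alpha_{em}^2}{Q^4}(1+\yb^2)
\sum_{i=q,\bar q}e_i^2\,T_i(x,\nu),\qquad
T_i=H_i\tilde J_i\tilde B_i\tilde S_i=f_i(x)+O(\alpha_s),
\label{dis}
\ee
with the same $\tilde J_i$ and $\tilde B_i$. Here $H_i$ is the squared Wilson
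coefficient of the current. We define $T_g$ in the same way, using the scalar
current renormalized at the scale $Q$.

It remains to find the Wilson coefficients. Let $A_i$ be the on-shell amplitude
for $\gamma i\ra\gamma i$ in $d=4-2\kappa$ dimensions, and $A_i^0$ its lowest
order. Let $F_i(Q^2)=1+O(\alpha_s)$ be the space-like form factor of the
current. On-shell loop corrections to the operators (\ref{ops}) are scaleless.
Therefore $C=Z_i^{-1}A_i$ and $H_i=|Z_i^{-1}F_i|^2$. The factor $Z_i$
renormalizes the operator. It is fixed by the collinear and soft factors, so it
is the same in both cases and for all helicities. It cancels in the first of the
two ratios
\be
\rho_i=\lim_{\kappa\ra0}\frac{\sum_{\rm hel}|A_i/F_i|^2}{\sum_{\rm hel}|A_i^0|^2},
\qquad
\Delta_i=\frac{\tilde S_i^{isol}}{\tilde S_i}.
\label{def}
\ee
Collecting the factors we obtain, at the leading power and to all orders in
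$\alpha_s$,
\be
\boxed{\ \frac{d\tilde\sigma^{isol}}{dx\,dQ^2}
=\sum_{i=q,\bar q,g}\sigma_i^0\;\rho_i\;\Delta_i(\nu\epsilon)\;T_i(x,\nu)\ }
\label{main1}
\ee
for ``$\gamma$+jet''. The lowest order cross sections $d\hat\sigma/dQ^2$ are
\be
\sigma_q^0=\frac{2\pi\alpha_{em}^2e_q^4}{s^2}\,\frac{1+\yb^2}{\yb},\qquad
\sigma_g^0=\frac{\alpha_{em}^2\alpha_s^2(Q)}{4\pi s^2}
\Big(\sum_fe_f^2\Big)^2\sum_{\rm hel}|M^{(1)}|^2,
\ee
with the box amplitudes $M^{(1)}$ of Eq.~(3.16) in Ref.~\cite{bdd}.

For ``$\gamma$'' the argument is repeated at the parton level with $V=\omega$.
Now no energetic parton can be emitted along $p_B$, and
$z^N\simeq e^{-N\omega}$. The result is
\be
\boxed{\ \int_0^1dz\,z^{N-1}\hat\sigma_i^{isol}(z)
=\sigma_i^0\;\rho_i\;\Delta_i(N\epsilon)\;c_i(N)\ }
\label{main2}
\ee
where $c_q$ and $c_g$ are the large-$N$ limits of the coefficient functions of
$F_2$ \cite{vvm} and of scalar-exchange DIS \cite{soar}. The factor $\Delta_i$ is
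here defined with $\omega$ in place of $\tau$. The $ep$ cross sections follow by
folding with the equivalent photon spectrum, as in Ref.~\cite{kz}.

Neither of the factors (\ref{def}) contains a large logarithm. The factor
$\rho_i$ is a series in $\alpha_s(Q)$ with coefficients depending on $y$. The
functions $\tilde S_i^{isol}$ and $\tilde S_i$ cancel the scale dependence of
the same product $H_i\tilde J_i\tilde B_i$, so their ratio is scale independent.
On dimensional grounds it is then a series in $\alpha_s(\epsilon p_T)$ with
coefficients depending on $\nu\epsilon$, $y$ and $R$.

If the cut (\ref{iso}) is applied in DIS around the scattered electron,
$\tilde S_i$ in (\ref{dis}) turns into $\tilde S_i^{isol}$. The quark terms of
(\ref{main1}) can thus be written, at equal $x$, $y$, $Q^2$ and $\tau$, as
\be
d\sigma_q(\mbox{isolated photon})=\frac{y^2}{\yb}\,e_q^2\,\rho_q\;
d\sigma_q^{DIS}(\mbox{isolated electron}).
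\label{bpr}
\ee
For $\rho_q=1$ this is the Bjorken--Paschos relation.

\subsection{Isolated photon production for a cone of finite size}

Let a hadron have transverse energy $E_T=\chi p_T$ and direction $(\xi,\phi)$.
Then
\be
2p_B\cdot\ell=-u\chi e^{-\xi},\qquad 2k\cdot\ell=-t\chi e^{\xi},\qquad
2k'\cdot\ell=2p_T^2\chi(\cosh\xi-\cos\phi).
\ee
With $p_J=p_B+k-k'$ this gives $\beta=\chi w_B$ and $\alpha=\chi w_J$, where
\be
w_B=re^{-\xi},\qquad w_J=\yb\,\big(re^{-\xi}+e^{\xi}/r+2\cos\phi\big).
\ee
The hadron contributes $\chi w$ to $V$, with $w=\min(w_B,w_J)$ for $\tau$ and
$w=w_J$ for $\omega$.

All contributions to $V$ are positive, so
$\sum_{\rm cone}\chi_h\le V/\min_{\rm cone}w$. In the cone $w_B\ge re^{-R}$ and
$w_J\ge2\yb(1+\cos R)$. Using $r\ge\yb$ we also find
\be
w_J-re^{-R}=r(e^{-\xi}-e^{-R})+\yb\,\big(e^{\xi}/r-e^{-\xi}+2\cos\phi\big)
\ge\yb\,(2\cos R-e^{-R}).
\ee
The last expression is concave on $0\le R\le1.4$ and positive at both ends.
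Hence the photon is isolated in every event with
\be
\tau<\epsilon\,r\,e^{-R}\quad(R\le1.4)\qquad{\rm or}\qquad
\omega<4\epsilon\,\yb\cos^2(R/2).
\label{window}
\ee
In these windows the isolated and the inclusive cross sections are exactly equal
at each order, power corrections included.

Outside the windows we need $\Delta_i$. Let $C_i$ denote $C_F$ for quarks and
$C_A$ for gluons, and let $[d\ell]=d^3\ell/(2\ell^0(2\pi)^3)$. The probability
to emit one soft gluon is
\be
dP=\frac{16\pi\alpha_sC_i}{\alpha\beta Q^2}\,[d\ell]
=\frac{\alpha_sC_i}{\pi^2}\,W\,d\xi\,d\phi\,\frac{d\chi}{\chi},\qquad
W=\frac{\yb}{w_Bw_J}=\frac{1}{|1+re^{-\xi+i\phi}|^2},
\label{dP}
\ee
and $|\ell_\perp|^2=E_T^2/W$. Double emission consists of the independent part
$\frac12dP\,dP$ and a correlated part \cite{cg}. In our variables the latter,
summed over $gg$ and $q\bar q$ pairs, reads
\begin{align}
dP_c=\frac{(8\pi\alpha_s)^2C_i}{Q^4}\,[d\ell_1][d\ell_2]\,\bigg\{&
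\frac{C_A}{\alpha_1\beta_1\alpha_2\beta_2}\Big(\frac{X}{m}-1\Big)
\Big(1-\frac{X}{2Y}\Big)+\frac{N_f-2C_A}{mY}\nonumber\\
&+(C_A-N_f)\frac{(\alpha_1\beta_2-\alpha_2\beta_1)^2}{m^2Y^2}\bigg\},
\label{dPc}
\end{align}
where $m=(\ell_1+\ell_2)^2/Q^2$, $X=\alpha_1\beta_2+\alpha_2\beta_1$ and
$Y=(\alpha_1+\alpha_2)(\beta_1+\beta_2)$.

We organize these terms by the method used for event shapes in Ref.~\cite{bem}.
Let $M$ be an infrared safe weight, with values $M_0$, $M_1$, $M_{12}$ for no,
one and two soft partons. Let $\hat M$ be its value for one massless gluon with
the transverse momentum and the rapidity of the pair, both taken in the Breit
frame. Unitarity gives, through order $\alpha_s^2$ and in $d$ dimensions,
\be
\langle M\rangle=M_0+\int dP\,(M_1-M_0)
+\frac12\int dP\,dP\,(M_{12}-M_1-M_2+M_0)+\int dP_c\,(M_{12}-\hat M).
\label{avg}
\ee
The term subtracted in the last integral has been added to the first one. There
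it combines with the one-loop single emission. Up to $O(\kappa)$, the net effect
is to replace $\alpha_s$ in $dP$ by \cite{cmw}
\be
\alpha_s(|\ell_\perp|)\Big[1+K\frac{\alpha_s}{2\pi}\Big],\qquad
K=\Big(\frac{67}{18}-\zeta_2\Big)C_A-\frac59N_f .
\ee

Let $U=e^{-\nu V}$, and let $\Theta$ be 1 if (\ref{iso}) is violated and 0
otherwise. Then $\Delta_i=1-\langle U\Theta\rangle/\langle U\rangle$, with
$\langle U\rangle=1+\int dP\,(U_1-1)+\dots$. In the expansion of this ratio the
integrand of $\frac12\int dP\,dP$ is
\be
U_1U_2\Theta_{12}-U_1\Theta_1-U_2\Theta_2-U_1\Theta_1(U_2-1)-U_2\Theta_2(U_1-1)
=U_1U_2(\Theta_{12}-\Theta_1-\Theta_2).
\ee
We write $\Delta_i=1+a_\epsilon\Delta^{(1)}+a_\epsilon^2\Delta^{(2)}+\dots$, with
$a_\epsilon=\alpha_s(\epsilon p_T)/4\pi$ and
$\beta_0=\frac{11}3C_A-\frac23N_f$. Then
\begin{align}
\Delta^{(1)}={}&-\frac{4C_i}{\pi}\int_{\rm cone}\!d\xi\,d\phi\;W
\int_\epsilon^\infty\frac{d\chi}{\chi}\,e^{-\nu w\chi},\label{D1}\\
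\Delta^{(2)}={}&-\frac{4C_i}{\pi}\int_{\rm cone}\!d\xi\,d\phi\;W
\int_\epsilon^\infty\frac{d\chi}{\chi}\,e^{-\nu w\chi}
\Big[2K-\beta_0\ln\frac{\chi^2}{\epsilon^2W}\Big]\nonumber\\
&-\frac{1}{2a_\epsilon^2}\int dP\,dP\;U_1U_2(\Theta_{12}-\Theta_1-\Theta_2)
-\frac1{a_\epsilon^2}\int dP_c\,\big(U_1U_2\Theta_{12}-\hat U\hat\Theta\big).
\label{D2}
\end{align}

Each of these integrals converges in four dimensions. This is clear for the
single emission. The independent term vanishes unless both gluons are in the
cone, and for $\chi_2\ra0$ its support shrinks to
$\epsilon-\chi_2<\chi_1<\epsilon$. In the correlated term the overall energy is
bounded below by $\Theta$ and damped above by $U$. The overall rapidity is fixed
by the cone, and (\ref{dPc}) falls exponentially with the rapidity difference of
the two partons. Its remaining singularities are logarithmic and occur when the
partons are collinear or one of them is soft. There the bracket, integrated over
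the other variables, vanishes as a power. So the $O(\kappa)$ terms could be
dropped.

No expansion in $R$ was made. For a cut on energies instead of transverse
energies, as in Ref.~\cite{kz}, one replaces $\chi$ by
$\chi\cosh(\eta_\gamma+\xi)/\cosh\eta_\gamma$ inside $\Theta$. The windows
(\ref{window}) then shrink at most by the factor $e^{-R}$.

\section{Results}

Below $a=\alpha_s(Q)/4\pi$. We use the $\overline{\rm MS}$ scheme, with the
renormalization and factorization scales equal to $Q$.

\subsection{Hard factors}

Let $\rho_q=1+a\rho_1+a^2\rho_2+\dots$ and $T_0=(s^2+u^2)/su$. We take the
Compton amplitudes from Ref.~\cite{agt}, Eqs.~(2.37), (3.8) and
(3.10).\footnote{We fix the overall sign of the one-loop integrals by the
universal double pole. In Eq.~(3.13) of Ref.~\cite{agt} we use the ratio of
$\Gamma$ functions as given by Catani \cite{cat}. On both points see also
Ref.~\cite{univ}.} Up to a common factor, the squared tree amplitude is
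${\cal T}=8(1-\kappa)[T_0-\kappa(T_0+2)]$. Its interference with the one-loop
amplitude is $2aC_Fc_\Gamma[f(s,u)+f(u,s)]$, where $c_\Gamma=1+O(\kappa^2)$ is
the usual loop factor and
\begin{align}
f(s,u)={}&\frac{4(t^2+s^2)}{su}(L_s^2+\pi^2)
-\frac4{\kappa^2}\big[T_0+\kappa(\kappa-2)(T_0+2)\big]\nonumber\\
&+\frac{4(1-\kappa)(1-\kappa L_s)}{\kappa(1-2\kappa)}\,
\frac{3t+s+\kappa(5s+2u)}{s}+O(\kappa).
\end{align}
Here $L_s=-\ln y-i\pi$ and $L_u=\ln r$. Since $(3t+s)/s+(3t+u)/u=-3T_0-4$,
\be
f(s,u)+f(u,s)=-\frac{8T_0}{\kappa^2}+\frac{4T_0+16}{\kappa}+8-12T_0
+\frac{4\Lambda}{su},
\label{ff}
\ee
where $\Lambda=(t^2+s^2)(L_s^2+\pi^2)-u(3t+s)L_s+(s\leftrightarrow u)$. The
division by the form factor subtracts from (\ref{ff}) the term
\be
\Big(-\frac1{\kappa^2}-\frac3{2\kappa}-4\Big){\cal T}
=-\frac{8T_0}{\kappa^2}+\frac{4T_0+16}{\kappa}+8-16T_0 .
\ee
The poles cancel, and $\rho_1=2C_F[1+{\rm Re}\,\Lambda/(s^2+u^2)]$. Explicitly,
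\be
\rho_1=2C_F\bigg[1+\frac{(1+y^2)\ln^2y-\yb(1-3y)\ln y
+(y^2+\yb^2)(\ln^2r+\pi^2)+(1+2y)\ln r}{1+\yb^2}\bigg].
\label{rho1}
\ee

At two loops Ref.~\cite{agt} gives the square of the finite remainder
$A^{fin}=(1-aI_1-a^2I_2)A_q$. With $g=e^{\kappa\gamma_E}/\Gamma(1-\kappa)$, the
subtraction terms in our normalization are
\begin{align}
I_1&=-C_F\,g\,\frac{2+3\kappa}{\kappa^2},\qquad
I_2=-\frac{I_1^2}{2}-\frac{\beta_0}{\kappa}I_1
-C_F\,g\Big(\frac{\beta_0}{\kappa}+2K\Big)\frac{1+3\kappa}{2\kappa^2}
+\frac{g\,H^{(2)}}{\kappa},\nonumber\\
H^{(2)}&=C_F^2\big(6\zeta_2-12\zeta_3-\tfrac34\big)
+C_FC_A\big(13\zeta_3-\tfrac{23}4\zeta_2+\tfrac{245}{108}\big)
+C_FN_f\big(\tfrac12\zeta_2-\tfrac{25}{54}\big).
\end{align}
Write $\sum|A^{fin}|^2/\sum|A_q^0|^2=1+ah_1+a^2h_2$. In the notation of that
paper
\be
h_2=4\big({\cal F}^{0\times2}_{inite}+{\cal F}^{1\times1}_{inite}\big)
/{\cal A}^{LO}.
\ee
These are its $u$-channel $q\bar q\gamma\gamma$ functions, Eqs.~(4.6) and (5.3),
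given in closed form in its Appendices A.2 and B.2. Its $u$ is our $t$, and its
$\sum Q_q^2$ is our $\sum_fe_f^2/e_q^2$.

We need the same remainder for the form factor,
$(1-aI_1-a^2I_2)F_q=1+a\Phi_1+a^2\Phi_2$. The unrenormalized one- and two-loop
coefficients of $F_q$ \cite{ff} are
\begin{align}
F^{(1)}={}&C_F\Big[-\tfrac2{\kappa^2}-\tfrac3\kappa-8+\zeta_2
+\kappa\big(-16+\tfrac32\zeta_2+\tfrac{14}3\zeta_3\big)+O(\kappa^2)\Big],
\nonumber\\
F^{(2)}-\tfrac12\big(F^{(1)}\big)^2={}&
C_F^2\Big[\tfrac1\kappa\big(6\zeta_2-12\zeta_3-\tfrac34\big)
-\tfrac18+29\zeta_2-30\zeta_3-\tfrac{44}5\zeta_2^2\Big]\nonumber\\
&+C_FC_A\Big[-\tfrac{11}{6\kappa^3}+\tfrac1{\kappa^2}\big(\zeta_2-\tfrac{83}9\big)
+\tfrac1\kappa\big(13\zeta_3-\tfrac{11}6\zeta_2-\tfrac{4129}{108}\big)\nonumber\\
&\qquad\qquad-\tfrac{89173}{648}-\tfrac{119}9\zeta_2+\tfrac{467}9\zeta_3
+\tfrac{44}5\zeta_2^2\Big]\nonumber\\
&+C_FN_f\Big[\tfrac1{3\kappa^3}+\tfrac{14}{9\kappa^2}
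+\tfrac1\kappa\big(\tfrac{353}{54}+\tfrac13\zeta_2\big)
+\tfrac{7541}{324}+\tfrac{14}9\zeta_2-\tfrac{26}9\zeta_3\Big].
\end{align}
Thus $\Phi_1=F^{(1)}-I_1=C_F[-8+(4\zeta_3-16)\kappa]$. After the coupling
renormalization,
\be
\Phi_2=F^{(2)}-\tfrac12\big(F^{(1)}\big)^2+\tfrac12\Phi_1^2
-\frac{\beta_0}\kappa\Phi_1
+C_F\,g\Big(\frac{\beta_0}{\kappa}+2K\Big)\frac{1+3\kappa}{2\kappa^2}
-\frac{g\,H^{(2)}}\kappa .
\ee
With $g=1-\frac12\zeta_2\kappa^2-\frac13\zeta_3\kappa^3+\dots$ all poles cancel,
leaving
\begin{align}
\Phi_2={}&C_F^2\big(\tfrac{255}8+29\zeta_2-30\zeta_3-\tfrac{44}5\zeta_2^2\big)
+C_FN_f\big(\tfrac{4085}{324}+\tfrac73\zeta_2-\tfrac19\zeta_3\big)\nonumber\\
&+C_FC_A\big(-\tfrac{51157}{648}-\tfrac{107}6\zeta_2+\tfrac{659}{18}\zeta_3
+\tfrac{93}{10}\zeta_2^2\big).
\end{align}
The subtraction factor drops out of $A_q/F_q$, so
$\rho_q=(1+ah_1+a^2h_2)/(1+a\Phi_1+a^2\Phi_2)^2$. This gives
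\be
\rho_2=h_2+16\,C_F\,\rho_1-64\,C_F^2-2\Phi_2 .
\label{rho2}
\ee

For the box, the renormalized gluon form factor is
$F_g=1-a\,g\,(2C_A/\kappa^2+\beta_0/\kappa)$, up to terms of order $a\kappa$ and
$a^2$. This is just the factor removed in Eqs.~(2.13) and (2.15) of
Ref.~\cite{bdd}. Hence $\rho_g=1+a\rho_{g,1}+\dots$, with
\be
\rho_{g,1}=\frac{4\,{\rm Re}\sum_{\rm hel}{\cal M}^{(1)*}{\cal M}^{(2)fin}}
{\sum_{\rm hel}|{\cal M}^{(1)}|^2},
\label{rhog}
\ee
where ${\cal M}^{(2)fin}$ are the $g\gamma\ra g\gamma$ amplitudes of Sec.~5 of
that paper at $\mu=Q$.

\subsection{Cross sections in NNLO and N$^3$LL}

For ``$\gamma$+jet'' let $T_i=f_i+aT_i^{(1)}+a^2T_i^{(2)}+\dots$. The hard, jet,
beam and soft functions which make up $T_q^{(1)}$ and $T_q^{(2)}$ are listed,
with the full $x$ dependence, in Appendix A of Ref.~\cite{ee}. By (\ref{main1}),
the complete leading-power term of order $\alpha_{em}^2\alpha_s^2$ is
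\begin{align}
\frac{d\tilde\sigma^{isol}}{dx\,dQ^2}\bigg|_{\alpha_s^2}={}&\sigma_g^0f_g
+a^2\sum_{i=q,\bar q}\sigma_i^0\bigg\{T_i^{(2)}
+\big(\rho_1+\Delta^{(1)}\big)T_i^{(1)}\nonumber\\
&+\Big[\rho_2+\Delta^{(2)}
+\Big(\rho_1+\beta_0\ln\frac{Q^2}{\epsilon^2p_T^2}\Big)\Delta^{(1)}\Big]f_i\bigg\}.
\label{nnlo}
\end{align}
Only the first term, the box, was included in Refs.~\cite{kz,fgh}.

For ``$\gamma$'' the same formula holds for the moments, with $c_i$ in place of
$T_i$. By (\ref{window}), the distributions at $z=1$ do not depend on the
isolation. Let $\D_n=[\ln^n(1-z)/(1-z)]_+$ and $\delta=\delta(1-z)$. Inserting
the known coefficients $c_q^{(n)}$ \cite{vvm} into (\ref{main2}) we get
\begin{align}
\hat\sigma_q/\sigma_q^0={}&\delta
+a\Big\{4C_F\D_1-3C_F\D_0+\big[\rho_1-C_F(9+4\zeta_2)\big]\delta\Big\}\nonumber\\
&+a^2\Big\{8C_F^2\D_3-(18C_F+2\beta_0)C_F\D_2+b_1\D_1+b_0\D_0
+b_\delta\,\delta\Big\}\nonumber\\
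&+a^3\Big\{c_q^{(3)}+\rho_1c_q^{(2)}+\rho_2c_q^{(1)}+\rho_3\,\delta\Big\}+\dots,
\label{sv}
\end{align}
up to functions integrable at $z=1$. The NNLO coefficients are
\begin{align}
b_1={}&C_F\Big[C_A\big(\tfrac{367}9-8\zeta_2\big)-C_F(27+32\zeta_2)
-\tfrac{58}9N_f+4\rho_1\Big],\nonumber\\
b_0={}&C_F\Big[C_A\big(-\tfrac{3155}{54}+\tfrac{44}3\zeta_2+40\zeta_3\big)
+C_F\big(\tfrac{51}2+36\zeta_2-8\zeta_3\big)
+N_f\big(\tfrac{247}{27}-\tfrac83\zeta_2\big)-3\rho_1\Big],\nonumber\\
b_\delta={}&C_F\Big[C_A\big(-\tfrac{5465}{72}-\tfrac{251}3\zeta_2
+\tfrac{140}3\zeta_3+\tfrac{71}5\zeta_2^2\big)
+C_F\big(\tfrac{331}8+69\zeta_2-78\zeta_3+6\zeta_2^2\big)\nonumber\\
&\quad+N_f\big(\tfrac{457}{36}+\tfrac{38}3\zeta_2+\tfrac43\zeta_3\big)
-(9+4\zeta_2)\rho_1\Big]+\rho_2 .
\label{b}
\end{align}
Setting $\rho_1=\rho_2=0$ gives back the DIS inputs $c_q^{(1)}$ and $c_q^{(2)}$.
We have not evaluated $\rho_3$. It multiplies only $\delta$, so all six plus
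distributions of N$^3$LO are fixed by (\ref{rho1}) and (\ref{rho2}). With
$c_g^{(1)}$ from Ref.~\cite{soar}, the singular terms of the gluon channel are
\be
\hat\sigma_g/\sigma_g^0=\delta+a\Big\{4C_A\D_1-\beta_0\D_0
+\Big[C_A\big(\tfrac{67}9-4\zeta_2\big)-\tfrac{10}9N_f+\rho_{g,1}\Big]\delta\Big\}
+\dots
\ee

The resummation needs no new anomalous dimension. At fixed $\nu\epsilon$ all
large logarithms are in $T_i$ or $c_i$, and in the running of $a_\epsilon$.
N$^3$LL accuracy requires the remaining factors through two loops. So
Eqs.~(\ref{main1}) and (\ref{main2}) are N$^3$LL formulae when the resummed
$T_q$ of Ref.~\cite{ee} or $c_q$ of Ref.~\cite{mvv} is used with (\ref{D1}),
(\ref{D2}), (\ref{rho1}) and (\ref{rho2}). The gluon term starts at order
$\alpha_s^2$ and is needed to a correspondingly lower accuracy.

The power-suppressed terms, among them the resolved photon ones, are restored by
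\be
\sigma=\sigma^{NLO}+\big(\sigma^{LP}-\sigma^{LP}|_{NLO}\big).
\ee
Here $\sigma^{NLO}$ is the result of Ref.~\cite{fgh} and $\sigma^{LP}$ is our
leading-power cross section. The last term is its expansion through order $a$ for
quarks, plus the lowest order box.

\subsection{Inclusive versus isolated photon cross section}

Inverting the transform in (\ref{D1}), we find the fraction of events with
$V<V_0$ which the isolation removes at order $\alpha_s$:
\be
\frac{\alpha_sC_i}{\pi^2}\int_{\rm cone}d\xi\,d\phi\;W\,
\theta(V_0-\epsilon w)\ln\frac{V_0}{\epsilon w}.
\ee
It vanishes in the windows (\ref{window}), as it must. For the box it is larger
than for the Born term by $C_A/C_F=9/4$. The lowest order box used so far is not
reduced by the isolation at all.

For $V_0>\epsilon\max w$ the coefficient of $\ln(1/\epsilon)$ is proportional to
$G=\int_{\rm cone}W\,d\xi\,d\phi$. Note that $W=|\psi(\xi-i\phi)|^2$, where
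$\psi(\zeta)=1/(1+re^{-\zeta})=\sum\psi_n\zeta^n$ is holomorphic for
$|\zeta|<\pi$. The coefficients follow from $\psi(0)=y$ and
$\psi'=\psi(1-\psi)$. The powers $\zeta^n$ are orthogonal on a disc, so
\be
G=\pi\sum_{n\ge0}\frac{\psi_n^2R^{2n+2}}{n+1}
=\pi R^2y^2\Big[1+\frac{\yb^2R^2}2+\frac{\yb^2(1-2y)^2R^4}{12}
+\frac{\yb^2(1-6y\yb)^2R^6}{144}+\dots\Big].
\label{G}
\ee
The first term is the small-cone limit. All the others are positive, so this
limit always underestimates $G$. Some values are given in Table~\ref{tab}.

\begin{table}[ht]
\begin{center}
\caption{Values of the expressions (\ref{rho1}), (\ref{b}) and (\ref{G}) for
$N_f=4$ and $R=1$.}\label{tab}
\vspace{0.2cm}
\begin{tabular}{|c|c|c|c|c|}
\hline
$y$ & $\rho_1$ & $b_1$ & $b_0$ & $G/(\pi R^2y^2)$\\
\hline
0.3 & 19.06 & 36.2 & 137.8 & 1.252\\
0.5 & 14.11 & 9.8 & 157.6 & 1.125\\
0.7 & 12.89 & 3.3 & 162.5 & 1.046\\
0.9 & 18.25 & 31.9 & 141.0 & 1.006\\
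\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Relation to the HERA measurements}

By (\ref{res}), the cut $\tau<0.2\,r$ implies $x_\gamma>0.8$, which defines the
``direct'' sample of Ref.~\cite{kz}. For this cut and $\epsilon=0.1$ the ratio
$V_0/\epsilon w$ equals 2 at the centre of the cone. So $V\sim\epsilon$ is the
relevant regime. A cut on $\tau$ is, however, not the jet selection used at HERA.

For $p_T=5$--$10$ GeV the scale $\epsilon p_T$ is at most 1 GeV, and $\Delta_i$
can have large non-perturbative corrections. The relation (\ref{bpr}) is not
affected by them, because both sides contain the same soft and collinear matrix
elements.

Two further limits should be kept in mind. For ``$\gamma$'' the threshold terms
dominate only at large $x$, and at $x\sim0.01$ they are just a part of the NNLO
correction. Also, the logarithms of $y$, $\yb$, $R$ and $V/\epsilon$ are included
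in $\rho_i$ and $\Delta_i$ at fixed order and are not resummed.

\subsection{Comparison with other results}

The collinear calculations \cite{kz,fgh,gor} stop at order $\alpha_s$ for
$\gamma q\ra\gamma q$. They contain neither the quark terms of (\ref{nnlo}), nor
the last two lines of (\ref{sv}), nor a correction to the box. The
$k_T$-factorization studies \cite{kt} use lowest order matrix elements with
unintegrated parton densities.

Threshold resummation is known for non-isolated prompt photons in hadron
collisions \cite{thr} and for hadron photoproduction \cite{dfv}. The idea that
processes with the same coloured legs differ only by a hard factor is familiar
from the production of colourless systems \cite{univ,bfnr}. The logarithms of
$R$ and $\epsilon$ caused by the isolation were resummed at leading logarithmic
accuracy in Refs.~\cite{cone}. The loop amplitudes, the DIS functions and the
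soft currents used above are taken from the literature.

What is new, to our knowledge, is the all-order relation
(\ref{main1})--(\ref{bpr}) for the isolated DIC process, the exact windows
(\ref{window}), the two-loop factor (\ref{D2}) for a finite cone, and the NNLO,
N$^3$LO and N$^3$LL terms which follow from them.

\section{Conclusion}

Near the Born configuration, the isolated photon cross section in the DIC
process is a DIS cross section multiplied by a hard factor and an isolation
factor. This holds to all orders in $\alpha_s$, on the same footing as the DIS
factorization itself, and for either counting of the resolved photon terms.

For the quark channel both factors were obtained through two loops, the first
from known amplitudes and the second as convergent integrals exact in $R$. The
leading-power part of the ``$\gamma$'' and ``$\gamma$+jet'' predictions is
thereby raised from NLO to NNLO and N$^3$LL. The power-suppressed NNLO terms and
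a numerical study remain open.

\end{document}
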